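\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\def\rk{\mathrm{rk}}
\def\Real{\operatorname{Re}}
\def\Htran{\mathrm{H}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\newcommand{\vect}[1]{\mathbf{#1}}
\def\bA{\vect{A}}
\def\bD{\vect{D}}
\def\bG{\vect{G}}
\def\bI{\vect{I}}
\def\bP{\vect{P}}
\def\bX{\vect{X}}
\def\bY{\vect{Y}}
\def\bg{\vect{g}}
\def\bu{\vect{u}}
\def\bx{\vect{x}}
\def\by{\vect{y}}
\def\bz{\vect{z}}
\def\bOm{\boldsymbol{\Omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Capacity Scaling Laws for Massive MIMO\\ with Hardware-Constrained Base Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base station (BS) with many antennas can afford poor hardware in each antenna branch. Bj\"ornson, Matthaiou, and Debbah gave a sufficient condition on the growth of phase-drift, distortion noise, and noise amplification under which the uplink rates do not vanish. We determine how much rate each imperfection costs. For a single BS, or any group of cooperating BSs, we find the capacity region to within a constant that depends neither on the number of antennas nor on the three hardware parameters. This holds for all numbers of users, coherence lengths, and path losses, and Gaussian codebooks without pilots suffice. We obtain closed forms in two settings with distinct received powers: non-cooperating cells in which distortion is at least comparable to noise, and a single cell with long coherence blocks and arbitrary hardware. The resulting scaling laws give the exact pre-log in the number of antennas. Without distortion, we show that the pre-log of non-cooperating cells can depend on the arithmetic of the path losses, so that no formula of the same kind covers that case.
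\end{abstract}

\section{Introduction}

Massive multiple-input multiple-output (MIMO) systems serve their users with arrays of $N\gg1$ antennas \cite{Marzetta}. Such arrays are affordable only if the antenna branches are cheap. It is therefore important to know how antennas can be traded against hardware quality.

This tradeoff was studied for additive distortion in \cite{BHKD}. Bj\"ornson, Matthaiou, and Debbah \cite{BMD} treated three imperfections together: distortion of level $\kappa^2$, noise amplification $\xi$, and phase-drift with innovation variance $\delta$. They let
\begin{equation}\label{eq:scaling}
\kappa^2=\kappa_0^2N^{\tau_1},\qquad \xi=\xi_0N^{\tau_2},\qquad \delta=\delta_0(1+\tau_3\log N)
\end{equation}
and proved that maximum ratio combining with $B$ pilots retains a non-zero signal-to-interference-plus-noise ratio at channel use $t>B$ if
\begin{equation}\label{eq:old}
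\max(\tau_1,\tau_2)+\frac{\delta_0(t-B)}{2}\tau_3\le\frac12 .
\end{equation}
Distributed arrays and common oscillators were added in \cite{BMDjournal}. These laws are sufficient conditions derived from one receiver. They do not say how large the rates can be.

Several capacity results are related. Energy-based signaling for large arrays was developed in \cite{MCG}, and a square-root threshold for wideband single-user channels was found in \cite{Gomez}. Phase noise with separate oscillators was analyzed at high power in \cite{KDE}. Closest to our aim, Yang and Combes \cite{YC} used the Bayesian asymptotics of \cite{CB} to find the large-$N$ capacity of point-to-point channels with non-ideal hardware. Their inputs are bounded and their per-antenna channel is fixed. Under \eqref{eq:scaling}, the per-antenna channel degenerates with $N$ at three different speeds.

In this work, we characterize the multiuser capacity region to within a constant, uniformly over all $N$, $\kappa$, $\xi$, and $\delta$ (Theorem~\ref{th:main}). The region is described by the ranks of an explicit list of polynomials in the transmitted signals. We evaluate these ranks for non-cooperating cells (Theorem~\ref{th:multi}) and for a single cell (Theorem~\ref{th:single}), which turns \eqref{eq:old} into an exact tradeoff between rate and hardware quality (Corollary~\ref{cor:law}). The idea that information appears in layers, counted by the ranks of moment maps, comes from high-noise orbit recovery \cite{Bandeira,Fan,BBE}. We need a version with three parameters that also covers degenerate and unbounded inputs. The converse combines it with the covering method of \cite{YB}.

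\section{System Model}

We use the uplink model of \cite{BMD}. There are $L$ cells, each with one $N$-antenna BS and $K$ single-antenna user equipments (UEs). The UEs are numbered $u=1,\ldots,U$, where $U=LK$. The channels $\vect{h}_{ju}\sim\mathcal{CN}(\vect0,\lambda_{ju}\bI_N)$ are independent and are redrawn after every block of $T$ channel uses. Only their statistics are known. BS $j$ receives
\begin{equation}
\by_j(t)=\diag\big(e^{\imath\phi_{j1}(t)},\ldots,e^{\imath\phi_{jN}(t)}\big)\sum_{u=1}^U\sqrt{p_u}\,\vect{h}_{ju}x_u(t)+\boldsymbol{\upsilon}_j(t)+\boldsymbol{\eta}_j(t),
\end{equation}
where each $x_u$ has average power at most one. The imperfections are as follows.
\begin{enumerate}
\item The phases $\phi_{jn}(t)$ are independent random walks with $\mathcal N(0,\delta)$ increments, $\delta\ge0$.
\item Given the channels, the entries of $\boldsymbol{\upsilon}_j(t)$ are independent over antennas and time. The $n$th entry is $\mathcal{CN}(0,\kappa^2\sum_up_u|h_{ju}^{(n)}|^2)$, $\kappa\ge0$.
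\item The receiver noise $\boldsymbol{\eta}_j(t)\sim\mathcal{CN}(\vect0,\sigma^2\xi\bI_N)$ is white, $\xi\ge1$.
\end{enumerate}
The distortion is thus set by the full powers $p_u$, as in the data phase of \cite[Lemma~1]{BMD}. We keep it so for every code, which makes the channel law independent of the input distribution.

Define $a_{ju}=p_u\lambda_{ju}/\sigma^2>0$, $\bA_j=\diag(a_{j1},\ldots,a_{jU})$, and three numbers in $[0,1]$:
\begin{equation}
\epsilon=\frac1{\kappa^2+\xi},\qquad\gamma=\frac{\kappa^2}{\kappa^2+\xi},\qquad\rho=e^{-\delta/2}.
\end{equation}
We drop the index $j$ when one BS is considered. Let $\bX=[x_u(t)]\in\mathbb C^{T\times U}$. Given $\bX$, the antennas observe, after scaling, independent copies of
\begin{equation}\label{eq:antenna}
\by=\sqrt\epsilon\,\bD\bX\bA^{1/2}\bg+\sqrt{1-\gamma+\gamma\,\bg^{\Htran}\bA\bg}\;\vect n\ \in\mathbb C^T .
\end{equation}
Here $\bg$ and $\vect n$ are standard complex Gaussian vectors and $\bD=\diag(e^{\imath\phi(1)},\ldots,e^{\imath\phi(T)})$. The initial phase is absorbed by $\bg$, so we take $\phi(1)=0$, and the channel is memoryless from block to block. The density of \eqref{eq:antenna} is denoted $p_{\bX}$.

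Rates are in nats per channel use, and $\|\cdot\|$ is the Euclidean or Frobenius norm. The letter $C$ denotes constants that depend \emph{only} on $L$, $K$, $T$, and $\{a_{ju}\}$. For a set $\cS$ of UEs, $\bX_\cS$ denotes the corresponding columns and $R(\cS)=\sum_{u\in\cS}R_u$. A capacity region is \emph{within $c$ of $f$} if
\begin{itemize}
\item every achievable rate vector satisfies $R(\cS)\le f(\cS)+c$ for all $\cS$, and
\item every rate vector with $R(\cS)\le(f(\cS)-c)^+$ for all $\cS$ is achievable.
\end{itemize}
\emph{Generic} means outside the zero set of some non-zero real polynomial. Finally, we write
\[
\ell(w)=\big(\log(\sqrt N\,w)\big)^+ .
\]

\section{Performance Analysis}

We first identify what a BS can estimate, and how accurately. We then show that these estimates determine the capacity region, and derive the scaling laws.

\subsection{Feature Estimation}

Integrating \eqref{eq:antenna} over $\vect n$ and then over $\bg$ gives the characteristic function
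\begin{equation}\label{eq:cf}
\E\{e^{2\imath\Real\bz^{\Htran}\by}\mid\bX\}
=\frac{e^{-(1-\gamma)\|\bz\|^2}}{\det(\bI+v\bA)}\,
\E_{\bD}\Big\{e^{-\epsilon\,\bz^{\Htran}\bD\bG(v)\bD^{\Htran}\bz}\Big\},\qquad v=\gamma\|\bz\|^2,
\end{equation}
where
\begin{equation}\label{eq:G}
\bG(v)=\bX\bA(\bI+v\bA)^{-1}\bX^{\Htran},\qquad G_{st}(v)=\sum_{u=1}^U\frac{a_u\,x_u(s)x_u^*(t)}{1+va_u}.
\end{equation}
Let $[\,\cdot\,]_m$ be the coefficient of $v^m$ in a Taylor series at $v=0$, and let $M=TU$. The \emph{features} of a BS are the real and imaginary parts of the following polynomials in $\bX$ and $\bX^*$, for $0\le m\le M$ and $r,s,t\in\{1,\ldots,T\}$:
\begin{equation}\label{eq:features}
\begin{array}{llll}
\text{(F1)}&[G_{st}]_m&&\text{with weight }\epsilon\,\gamma^m\rho^{|s-t|},\\[1mm]
\text{(F2)}&[G_{sr}G_{rt}]_m,&r\notin\{s,t\},&\text{with weight }\epsilon^2\gamma^m\rho^{|s-t|},\\[1mm]
\text{(F3)}&[\Real(G_{rs}G_{st}G_{tr})]_m,&r,s,t\text{ distinct},&\text{with weight }\epsilon^3\gamma^m.
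\end{array}
\end{equation}
We use $0^0=1$. A feature whose weight is written $\epsilon^n\gamma^m\rho^q$ has \emph{type} $(n,m,q)$. The hardware affects the weights but not the polynomials.

\begin{lemma}\label{lem:est}
Let $\bX$ have independent $\mathcal{CN}(0,1)$ entries and let $N\ge C$. For each feature $F$ with weight $w_F>0$, the BS has an estimator $\hat F$ with $\E\{(\hat F-F(\bX))^2\}\le C/(Nw_F^2)$.
\end{lemma}
\begin{proof}
Call a quantity \emph{observable} if it is a polynomial in finitely many moments of $\by$ given $\bX$, where the orders, the degree, and the coefficients are bounded uniformly in the hardware parameters. Call a power series in $(\bz,\bz^*)$ observable if each coefficient is. Sums, products, and formal logarithms and exponentials preserve this property. We show that $w_FF$ is observable.

The series \eqref{eq:cf} is observable, and hence so is its last factor. Put $n_t=|z_t|^2$. Setting all variables except $z_t$ to zero and taking the logarithm shows that $\epsilon\gamma^m[G_{tt}]_m$ is observable for all $m\ge0$. We may therefore multiply by $\exp(\epsilon\sum_tG_{tt}(v)n_t)$ and obtain the observable series
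\[
\E\Big\{\exp\Big(-\epsilon\sum_{s\ne t}G_{st}(v)\,e^{\imath(\phi(s)-\phi(t))}z_s^*z_t\Big)\Big\},\qquad v=\gamma\sum_tn_t .
\]
Since $\E\{e^{\imath(\phi(s)-\phi(t))}\}=\rho^{|s-t|}$, it has the following coefficients for distinct $r,s,t$ and all $m\ge0$:
\[
\begin{array}{ll}
z_s^*z_tn_t^m:&-\epsilon\gamma^m\rho^{|s-t|}[G_{st}]_m,\\[1mm]
n_sn_t^{m+1}:&\epsilon^2\gamma^m[G_{st}G_{ts}]_m,\\[1mm]
z_s^*z_tn_r^{m+1}:&\rho^{|s-t|}\big(\epsilon^2\gamma^m[G_{sr}G_{rt}]_m-\epsilon\gamma^{m+1}[G_{st}]_{m+1}\big),\\[1mm]
n_sn_tn_r^{m+1}:&-2\epsilon^3\gamma^m[\Real(G_{rs}G_{st}G_{tr})]_m+c_m.
\end{array}
\]
Here $c_m$ is the coefficient of the same monomial in $\prod(1+\epsilon^2|G_{ii'}(v)|^2n_in_{i'})$, the product being over the three pairs in $\{r,s,t\}$. It is observable by the second line. Reading the lines in order shows that every $w_FF$ is observable.

A polynomial of degree $d$ in the moments is the conditional mean of a polynomial in the outputs of $d$ different antennas. Average this statistic over $\lfloor N/d\rfloor$ disjoint groups of antennas. Each moment of $\by$ is bounded uniformly in the hardware, so the average estimates $w_FF$ with mean-squared error at most $C/N$.
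\end{proof}

\subsection{Achievable User Rates and Capacity}

Suppose that a non-empty set $\mathcal J$ of BSs jointly decodes all UEs, and let $\bY$ be its observation in one block. A single cell is the case $L=1$. Take all features of these BSs whose weight is at least $w$. Let $\rk_\cS(w)$ be the generic (that is, maximal) rank of their Jacobian with respect to the real coordinates of $\bX_\cS$, and define
\begin{equation}\label{eq:f}
f(\cS)=\frac1T\int_{1/\sqrt N}^1\rk_\cS(w)\,\frac{dw}{w}=\frac1T\sum_{F\in\mathcal B_\cS}\ell(w_F).
\end{equation}
The set $\mathcal B_\cS$ is obtained by scanning the features in order of decreasing weight and keeping each one that raises the rank. Thus $f$ is computed by Gaussian elimination on an explicit matrix.

\begin{lemma}\label{lem:ach}
If $\bX$ has independent $\mathcal{CN}(0,1)$ entries, then $I(\bX_\cS;\bY\mid\bX_{\cS^c})\ge Tf(\cS)-C$ for all $\cS$.
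\end{lemma}
\begin{proof}
We may assume $N\ge C$ and $f(\cS)>0$. Let $\vect F$ list the $d$ features in $\mathcal B_\cS$ with $\ell(w_F)>0$. Choose $d$ real coordinates $\bx'$ of $\bX_\cS$ such that $J=\det(\partial\vect F/\partial\bx')$ is a non-zero polynomial, and let $\bx''$ be the other coordinates of $\bX$. By B\'ezout's theorem, each value of $\vect F$ has at most $6^d$ preimages with $J\neq0$ and given $\bx''$. A change of variables gives
\[
h(\vect F\mid\bX_{\cS^c})\ge h(\vect F\mid\bx'')\ge h(\bx')+\E\{\log|J|\}-d\log6\ge-C .
\]
The last step holds because $\log|J|$ is integrable under a Gaussian law and only finitely many polynomials $J$ can occur. Lemma~\ref{lem:est} gives $h(\vect F\mid\bY,\bX_{\cS^c})\le\sum_F\frac12\log(2\pi eC/(Nw_F^2))$. Subtract the two bounds.
\end{proof}

For the converse, we add two kinds of \emph{auxiliary features}, again through their real and imaginary parts:
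\[
\begin{array}{lll}
\text{(F4)}&[G_{st}]_m&\text{of type }(2,m,1),\\[1mm]
\text{(F5)}&[G_{t_1t_2}G_{t_2t_3}\cdots G_{t_it_1}]_m,\quad t_1,\ldots,t_i\text{ distinct},\ i\ge3,&\text{of type }(3,m,0).
\end{array}
\]
We call the products in (F5), together with $G_{tt}$ and $G_{st}G_{ts}$, \emph{cycle products}.

\begin{lemma}\label{lem:aux}
Adding the auxiliary features does not change $\rk_\cS(w)$.
\end{lemma}
\begin{proof}
It suffices to express each auxiliary feature, near a generic $\bX$, as a smooth function of features of at least the same weight. Work with power series modulo $v^{m+1}$. Division and square roots are smooth when the constant term is non-zero, and generically all $G_{st}(0)\ne0$.

For (F4), the series $G_{tt}$, $G_{t,t+1}$, and $G_{tr}G_{r,t+1}$ are available. The identity $G_{tr}=(G_{tr}G_{r,t+1})/G_{t+1,r}^*$ yields every $G_{tr}$ with $r>t+1$, by induction on $r-t$.

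For (F5), all $|G_{st}|^2$ and the real parts of all triangle products are available. They give the squared imaginary part of each triangle product. That imaginary part vanishes identically if $U=1$. If $U\ge2$, it is generically non-zero at $v=0$, as the rows $(1,0)$, $(1,1)$, $(1,\imath)$ of $\bX\bA^{1/2}$ show. Hence the triangle products are available. A longer cycle product is the product of the triangles of a triangulation, divided by $|G_{st}|^2$ for each chord $(s,t)$.
\end{proof}

For $\alpha=(n,m,q)\in\{1,2,3\}\times\{0,\ldots,M\}\times\{0,\ldots,T\}$, put $w_\alpha=\epsilon^n\gamma^m\rho^q$. For a given BS, let $\Phi_\alpha(\bX)$ list the features (F1)--(F5) whose type is componentwise at most $\alpha$. All of them have weight at least $w_\alpha$. Among the minimum-norm matrices $\bX'$ with $\Phi_\alpha(\bX')=\Phi_\alpha(\bX)$, let $\pi_\alpha(\bX)$ be the lexicographically first. Then $\|\pi_\alpha(\bX)\|\le\|\bX\|$, and $\pi_\alpha$ is a semialgebraic function of $\Phi_\alpha$ by the Tarski--Seidenberg theorem \cite{BCR}. These representatives let us treat inputs at which the Jacobians lose rank.

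\begin{lemma}\label{lem:div}
Let $\bar a=\max_{j,u}a_{ju}$, $c_0=\frac15(1+\bar a)^{-1/2}$, and $b\ge1$. Suppose that $\|\bX\|,\|\bX'\|\le b$ and that $\Delta_\alpha=\|\pi_\alpha(\bX)-\pi_\alpha(\bX')\|\le c_0$ for all $\alpha$. Then
\[
D(p_{\bX'}\,\|\,p_{\bX})\le Cb^C\sum_\alpha w_\alpha^2\Delta_\alpha^2 .
\]
\end{lemma}
\begin{proof}
Write $\|\psi\|_p^2=\int\psi^2/p$, so that $D(p_{\bX'}\|p_{\bX})\le\|p_{\bX'}-p_{\bX}\|_{p_{\bX}}^2$. Let $\varphi_s$ be the $\mathcal{CN}(\vect0,s\bI_T)$ density, $V=\bg^{\Htran}\bA\bg$, and $s_\theta=1-\gamma+\theta V$. With $\mu$ the law of $\bD$, the density $p_\bX$ is the value at $\beta=\sqrt\epsilon$, $\theta=\gamma$ of
\begin{equation}\label{eq:family}
\int\E_\bg\big\{\varphi_{s_\theta}(\by-\beta\bD\bX\bA^{1/2}\bg)\big\}\,\mu(d\bD).
\end{equation}

\emph{Step 1: Expansion.} We apply up to three expansions to \eqref{eq:family}.
\begin{itemize}
\item If $\sqrt\epsilon\,b\le c_0$, use Taylor's formula in $\beta$ at $0$. As \eqref{eq:family} is even in $\beta$, this gives terms of order $1,\epsilon,\epsilon^2$ and an integral remainder of order $\epsilon^3$.
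\item If $\gamma\le\frac12$, use Taylor's formula in $\theta$ at $0$, with integral remainder of order $\gamma^M$.
\item If $\rho\le\frac14$, the phase increments $\omega_t$ have density $\prod_{t=2}^T\sum_{i\in\mathbb Z}\rho^{i^2}e^{\imath i\omega_t}\in[3^{-T},3^T]$ relative to the uniform law. Expand it in $\rho$, with remainder of order $\rho^T$. Each coefficient defines a signed measure bounded by $C\mu$, and the coefficient of $\rho^0$ is the uniform law.
\end{itemize}
If a condition fails, we skip that expansion and count the whole function as its remainder. This costs a factor $\epsilon^{-3}\le Cb^6$, $\gamma^{-M}\le C$, or $\rho^{-T}\le C$. In all cases,
\begin{equation}\label{eq:expansion}
p_\bX=\Psi_0+\sum_\alpha w_\alpha\Psi_\alpha(\bX),
\end{equation}
where $\Psi_0$ does not depend on $\bX$ and some terms may be absent.

\emph{Step 2: $\Psi_\alpha(\bX)$ depends only on $\Phi_\alpha(\bX)$.} The Fourier transform of \eqref{eq:family} is \eqref{eq:cf} with $\beta^2$ in place of $\epsilon$ and $v=\theta\|\bz\|^2$. Expand its exponential in monomials in the entries of $\bG(v)$, and consider $\alpha=(n,m,q)$.

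If $n=1$, only single entries $G_{st}$ with $|s-t|\le q$ occur. If $n\ge2$ and $q\ge1$, all entries are covered by (F4). If $q=0$, the phases are uniform. A monomial then survives only if each time index occurs equally often as a row and as a column, so it factors into cycle products. For $n=2$, these have length at most two.

If $m<M$, only Taylor coefficients in $v$ up to order $m$ are involved. If $m=M$, note that each entry and each cycle product is a polynomial of degree at most $M$ divided by $\det(\bI+v\bA)^T$. It is therefore determined by its coefficients up to order $M$. This proves $\Psi_\alpha(\bX)=\Psi_\alpha(\pi_\alpha(\bX))$.

\emph{Step 3: A derivative bound.} The values of $\theta$ that occur are $\theta\le\gamma\le\frac12$ or $\theta=\gamma>\frac12$. In both cases, $V/s_\theta\le2(1+V)$ and $1\le s_\gamma/s_\theta\le1+V$. Since $\varphi_{s'}\ge(s/s')^T\varphi_s$ for $s'\ge s$, every $\bX_0$ satisfies
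\begin{equation}\label{eq:ref}
\tilde p_{\bX_0,\theta}(\by):=\E\big\{(1+\bar a\|\bg\|^2)^{-T}\varphi_{s_\theta}(\by-\sqrt\epsilon\,\bD\bX_0\bA^{1/2}\bg)\big\}\le p_{\bX_0}(\by).
\end{equation}
Let $\|\bX_1\|\le b$. Differentiating the Gaussian density in $\beta$ or $\bX_1$ produces a factor of size at most $b\sqrt{V/s_\theta}$, and differentiating in $\theta$ produces $V/s_\theta$, in each case times a polynomial in $\vect e=(\by-\beta\bD\bX_1\bA^{1/2}\bg)/\sqrt{s_\theta}$. Any unit directional derivative $\partial\Psi_\alpha(\bX_1)$ is thus bounded in modulus by an average, over the occurring $(\beta,\theta)$, of
\[
\psi(\by)=Cb^C\,\E\big\{(1+\|\bg\|+\|\vect e\|)^C\varphi_{s_\theta}(\by-\beta\bD\bX_1\bA^{1/2}\bg)\big\}.
\]
Assume that
\begin{equation}\label{eq:close}
\|\beta\bX_1-\sqrt\epsilon\,\bX_0\|\le2c_0\quad\text{for all occurring }\beta .
\end{equation}
Then $\vect d=\bD(\beta\bX_1-\sqrt\epsilon\bX_0)\bA^{1/2}\bg/\sqrt{s_\theta}$ satisfies $\|\vect d\|^2\le8c_0^2(1+V)$. Use the Cauchy--Schwarz inequality $(\E Z_1)^2/\E Z_2\le\E\{Z_1^2/Z_2\}$ and the identity $\varphi_1(\vect e)^2/\varphi_1(\vect e+\vect d)=e^{2\|\vect d\|^2}\varphi_1(\vect e-\vect d)$ to get
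\[
\|\psi\|^2_{\tilde p_{\bX_0,\theta}}\le Cb^C\,\E\big\{(1+\|\bg\|)^Ce^{3\|\vect d\|^2}\big\}\le Cb^C ,
\]
because $24c_0^2\bar a<1$. Hence \eqref{eq:close} implies
\begin{equation}\label{eq:grad}
\|\partial\Psi_\alpha(\bX_1)\|_p\le Cb^C\quad\text{for }p=p_{\bX_0},\text{ and also for }p=\tilde p_{\bX_0,0}\text{ if }m<M.
\end{equation}

\emph{Step 4: The reference density.} Let $\bX_1$ lie on the segment from $\pi_\alpha(\bX)$ to $\pi_\alpha(\bX')$. We claim that the bound in \eqref{eq:grad} holds with $p=p_\bX$. If $\sqrt\epsilon\,b\le c_0$, take $\bX_0=\bX$. Otherwise $n=3$ and $\beta=\sqrt\epsilon$, and \eqref{eq:close} holds with $\bX_0=\pi_\alpha(\bX)$. Recall that $q=0$ occurs only if $\rho\le\frac14$, when $\mu$ is within a constant factor of the uniform law.

Suppose $m=M$. If $q\ge1$, then $\bX_0$ and $\bX$ have the same $\bG(\cdot)$ and hence the same density. If $q=0$, they have the same cycle products and hence the same density under uniform phases. Either way, $p_{\bX_0}\le Cp_\bX$.

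Suppose $m<M$. By unitary invariance in $\bg$, the function $\tilde p_{\bX,0}$ depends on $\bX$ only through $\bG(0)$. If $q\ge1$, this matrix is the same for $\bX_0$ and $\bX$. If $q=0$, the two matrices have the same cycle products. They are then conjugate by a diagonal unitary matrix: the moduli agree, the phases can be matched on a spanning forest of the non-zero entries, and the cycles force the rest. Uniform phases absorb this conjugation. Either way, $\tilde p_{\bX_0,0}\le C\tilde p_{\bX,0}\le Cp_\bX$ by \eqref{eq:ref}.

This proves the claim. Integrating along the segment and using Step 2 gives $\|\Psi_\alpha(\bX')-\Psi_\alpha(\bX)\|_{p_\bX}\le Cb^C\Delta_\alpha$. The lemma follows from \eqref{eq:expansion}.
\end{proof}

We also need a known covering bound \cite[Ch.~5]{YomdinComte}; see also \cite{ZK}. Split a cube in $\mathbb R^d$ into $i^d$ equal subcubes. A semialgebraic set of dimension at most $r$ meets at most $c\,i^r$ of them, where $c$ depends only on $d$ and on the number and degrees of the defining polynomials. Since $c$ does not depend on the coefficients, the same holds for any axis-parallel box. We can now prove the main result.

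\begin{theorem}\label{th:main}
Let $L$, $K$, $T$, and $a_{ju}>0$ be arbitrary, and let the BSs in $\mathcal J$ jointly decode all UEs. For all $N\ge1$, $\kappa\ge0$, $\xi\ge1$, and $\delta\ge0$, the capacity region is within $C$ of the function $f$ in \eqref{eq:f}. The inner bound is achieved by independent full-power Gaussian codebooks without pilots.
\end{theorem}
\begin{proof}
Achievability follows from Lemma~\ref{lem:ach} and the multiple-access coding theorem \cite{ElGamalKim}. By Fano's inequality, it remains to show that $I(\bX_\cS;\bY\mid\bX_{\cS^c})\le Tf(\cS)+C$ for every input law with $\E\{\|\bX\|^2\}\le TU$.

Let $b$ be the smallest of $1,2,4,\ldots$ with $\|\bX\|\le b$. The power constraint gives $\E\{\log b\}\le C$ and $H(b)\le C$. List the maps $\pi_\alpha$ of all BSs in $\mathcal J$ as $\pi_1,\ldots,\pi_P$, in order of decreasing weights $w_1\ge\dots\ge w_P$. Put $k_i=\lceil\ell(w_i)/\log2\rceil$ and $k_{P+1}=0$. Quantize each real coordinate of $\pi_i(\bX)$ with step $2^{-k_0-k_i}$, and let $Z$ consist of $b$ and all quantized values.

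We have $\sqrt Nw_i2^{-k_i}\le1$. By Lemma~\ref{lem:div}, we can choose $k_0=k_0(b)\geq 0$ with $2^{k_0}\le Cb^C$ so that any two inputs with the same $Z$ give per-antenna divergence at most $1/N$. Convexity of the divergence yields $I(\bX_\cS;\bY\mid Z,\bX_{\cS^c})\le L$. Therefore
\[
I(\bX_\cS;\bY\mid\bX_{\cS^c})\le H(Z\mid b,\bX_{\cS^c})+C .
\]

Fix $b$ and $\bX_{\cS^c}$. We count the values of $Z$ in $P$ stages. In stage $i$, first specify $\pi_i$ with step $2^{-k_0}$, which leaves at most $Cb^C$ choices. Then refine the current steps of $\pi_1,\ldots,\pi_i$ by the factor $2^{k_i-k_{i+1}}$. After stage $P$, all maps have the required steps.

The tuple $(\pi_1,\ldots,\pi_i)$ is a semialgebraic function of features of weight at least $w_i$. The image of a polynomial map has dimension equal to the maximal rank of its Jacobian, and semialgebraic maps do not increase dimension \cite{BCR}. By Lemma~\ref{lem:aux}, the tuple ranges over a set of dimension at most $\rk_\cS(w_i)$. By quantifier elimination, the number and degrees of the polynomials defining this set are bounded independently of $\bX_{\cS^c}$. The refinement thus leaves at most $C2^{(k_i-k_{i+1})\rk_\cS(w_i)}$ choices. Since $\rk_\cS$ is non-increasing, the logarithm of the total count is at most
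\[
C+C\log b+\sum_{i=1}^P(k_i-k_{i+1})\,\rk_\cS(w_i)\log2\le Tf(\cS)+C+C\log b .
\]
Averaging over $b$ completes the proof.
\end{proof}

Each independent feature thus acts as a real Gaussian channel with signal-to-noise ratio $Nw_F^2$. All three kinds of features can matter. For instance, if $U\ge T=3$, the phase of $G_{12}G_{23}G_{31}$ at $v=0$ becomes visible at weight $\max(\epsilon\rho^2,\epsilon^2\rho,\epsilon^3)$.

\subsection{Scaling Laws on Hardware Imperfections}

We now evaluate the ranks. Following the use of rigidity theory in matrix completion \cite{SC}, we call a vector $\dot\bX$ in the kernel of the Jacobian at a generic point a \emph{flex}. For a given $\cS$, it is understood that $\dot\bX_{\cS^c}=\vect0$, and we write $k=|\cS|$. The rank is $2kT$ minus the dimension of the space of flexes.

We start with the setting of \cite{BMD}, in which each BS must decode its own UEs without cooperation.

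\begin{theorem}\label{th:multi}
Suppose that $\kappa>0$ and that $a_{j1},\ldots,a_{jU}$ are distinct for each $j$. Let $\bar\rho=\max(\rho,\epsilon)$. For all $L$, $K$, and $T$, the capacity region without BS cooperation is within $C+4U^2\log(1+\xi/\kappa^2)$ of
\begin{equation}\label{eq:fstar}
f^\star(\cS)=k\,\ell(\epsilon)+\frac{T-1}{T}\cdot
\begin{cases}
k\,\ell(\epsilon\bar\rho),&k<U,\\
(U-1)\,\ell(\epsilon\bar\rho)+\ell(\epsilon\rho),&k=U.
\end{cases}
\end{equation}
The same holds with full cooperation.
\end{theorem}
\begin{proof}
The function $f^\star$ is \eqref{eq:f} evaluated with
\[
\rk^\star(w)=\begin{cases}0,&w>\epsilon,\\ kT,&\epsilon\bar\rho<w\le\epsilon,\\ k(2T-1)-(T-1)\,\mathbf 1\{k=U,\ w>\epsilon\rho\},&w\le\epsilon\bar\rho.\end{cases}
\]

With full cooperation, $\rk_\cS(w)\le\rk^\star(w)$. Indeed, features of weight above $\epsilon\bar\rho$ depend only on the numbers $|x_u(t)|^2$. All features are invariant under phase rotations of the columns of $\bX$, which give $k$ flexes. Features of weight above $\epsilon\rho$ are also invariant under phase rotations of the rows, which give $T-1$ further flexes when $k=U$.

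For a single BS, we claim that $\rk_\cS(\gamma^{2U}w)\ge\rk^\star(w)$. By \eqref{eq:G} and Vandermonde's determinant, the coefficients $[G_{st}]_m$ with $m<U$ linearly determine all products $x_u(s)x_u^*(t)$. If $w\le\epsilon$, every flex therefore has the form $\dot x_u(t)=\imath\theta_u(t)x_u(t)$ with real $\theta_u(t)$. If $w\le\epsilon\rho$, the products with $s=t+1$ show that $\theta_u(t)$ does not depend on $t$.

If $w\le\epsilon^2$, write $G_{st}(v)=Q(v)/\det(\bI+v\bA)$ for $s\ne t$. Then $Q$ is a generic complex polynomial of degree $U-1$, so it is coprime to the polynomial $Q^*$ with conjugated coefficients. The features $[G_{st}G_{ts}]_m$ with $m\le2U-2$ force $\dot QQ^*+Q\dot Q^*=0$. Thus $\dot Q$ is a constant multiple of $Q$, which means that $\theta_u(s)-\theta_u(t)$ does not depend on $u$. The flexes then have dimension at most $k$ if $k<U$, and at most $U+T-1$ if $k=U$. This proves the claim.

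All ranks are at most $2UT$, so each BS alone has $f\ge f^\star-4U^2\log(1/\gamma)$. The input law in Lemma~\ref{lem:ach} is the same for all BSs. Hence, with one set of codebooks, every BS can decode all UEs at the stated rates. The outer bound is Theorem~\ref{th:main} with full cooperation.
\end{proof}

\begin{corollary}\label{cor:law}
Under the assumptions of Theorem~\ref{th:multi}, let the hardware follow \eqref{eq:scaling} with $\tau_1\ge\tau_2\ge0$, and put $\zeta=\delta_0\tau_3/2$. The largest rate that all UEs can achieve simultaneously is $\chi\log N+\mathcal O(1)$, where
\begin{equation}\label{eq:law}
\chi=\Big(\frac12-\tau_1\Big)^{\!+}+\frac{T-1}{T}\left[\frac{U-1}{U}\Big(\frac12-\tau_1-\min(\zeta,\tau_1)\Big)^{\!+}+\frac1U\Big(\frac12-\tau_1-\zeta\Big)^{\!+}\right].
\end{equation}
\end{corollary}
\begin{proof}
The ratio $\xi/\kappa^2$ is bounded, while $\epsilon$ and $\rho$ are within constant factors of $N^{-\tau_1}$ and $N^{-\zeta}$. The quotient $f^\star(\cS)/k$ is smallest for $k=U$.
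\end{proof}

The three terms in \eqref{eq:law} are carried by the amplitudes, by the phases of the UEs relative to each other, and by their common phase. The last term is positive when $\tau_1+\zeta<\frac12$. This resembles \eqref{eq:old}, but the factor $t-B$ is gone: the penalty for phase-drift does not accumulate over the block. The middle term survives arbitrarily bad oscillators when $\tau_1<\frac14$, because all UEs see the same drift at a given antenna.

For fixed hardware with $\kappa>0$, every UE has pre-log $1-\frac1{2T}$, however many UEs there are. In \cite{BHS}, unbounded rates come from linearly independent covariance matrices. Here all covariance matrices are proportional, and the UEs are distinguished by the way the distortion variance depends on their channels. This effect relies on the distortion model and on exact knowledge of the $a_{ju}$.

When noise dominates distortion, $\gamma$ is small and the UEs separate only gradually. The next theorem describes this for all hardware parameters. Define
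\[
m_d=\min\big(k,\ \#\{m\ge0:\epsilon\gamma^m\rho^d\ge w\}\big)\quad(0\le d<T),\qquad \nu=m_0+2\sum_{d\ge1}m_d .
\]

\begin{theorem}\label{th:single}
Let $L=1$ and $T\ge2K^2$, and let $a_1,\ldots,a_K$ be distinct. The ranks in Theorem~\ref{th:main} are zero for $w>\epsilon$. If $\epsilon^2<w\le\epsilon$ and $\nu\le2k$, then
\begin{equation}\label{eq:free}
\rk_\cS(w)=Tm_0+2\sum_{d\ge1}(T-d)\,m_d .
\end{equation}
For all other $0<w\le\epsilon$,
\begin{equation}\label{eq:rigid}
\rk_\cS(w)=k(2T-1)-k(k-1)\,\mathbf1\{w>\epsilon\gamma\}-(T-1)\,\mathbf1\{k=K,\ w>\epsilon\rho\}.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Case A: $\epsilon^2<w\le\epsilon$.} Only (F1) occurs. These features are additive over UEs, so we restrict $\bX$ and $\bA$ to $\cS$. Let $\bx_t\in\mathbb C^k$ be the transposed $t$th row of $\bX\bA^{1/2}$. By the Cayley--Hamilton theorem, the features reduce to $\bx_{t-d}^{\Htran}\bA^m\bx_t$ with $m<m_d$. For fixed $t$, their gradients in $\bx_t$ span
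\[
W_t+\mathrm{span}_{\mathbb R}\{\bA^m\bx_t:m<m_0\},\qquad W_t=\mathrm{span}_{\mathbb C}\{\bA^m\bx_{t-d}:m<m_d,\ 1\le d<t\}.
\]
We claim that this space generically has real dimension $\min(2k,m_0+2b)$, where $b=m_1+\dots+m_{t-1}$.

One example suffices. Take $\bx_{t-d}=\bA^{m_1+\dots+m_{d-1}}\vect1$, where $\vect 1$ is the all-one vector. Then $W_t=\{p(\bA)\vect1:\deg p<b\}$, which settles $b\ge k$. If $c=k-b>0$, put $m'=\min(m_0,2c)$ and $e=(m'-c)^+\le\min(b,c)$, and take
\begin{equation}\label{eq:example}
\bx_t=(\bA^{b-e}+\imath\bA^b)\vect1 .
\end{equation}
Suppose $p(\bA)\bx_t\in W_t$ for a real polynomial $p$ of degree below $m'$. By Vandermonde's determinant, the real part forces $\deg p<e$, and the imaginary part then forces $p=0$. This proves the claim. If $\nu\le2k$, the Jacobian is block triangular with diagonal blocks of full row rank, which gives \eqref{eq:free}.

Now let $\nu>2k$. Let $d_0$ be minimal with $m_0+2(m_1+\dots+m_{d_0})>2k$, so that $1\le d_0\le k$, and discard the lags above $d_0$. Call a flex \emph{trivial} if $\dot\bx_t=\bOm\bx_t$ for all $t$, with $\bOm$ skew-Hermitian, and also diagonal if $m_0\ge2$. Trivial flexes preserve the discarded features too. To obtain \eqref{eq:rigid}, we show that there are no other flexes.

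Let $\cK_t$ be the space of flexes of the first $t$ rows. By the claim and its time reversal, a flex that vanishes on $d_0$ consecutive rows vanishes everywhere. So the restriction $\cK_{t+1}\to\cK_t$ is injective for $t\ge d_0$. The claim also gives $\dim\cK_{d_0}\le\sum_{t=1}^{k}(2k-2t+1)=k^2$. Hence the restriction is bijective for some $t$ with $d_0\le t\le k+k^2\le T$, where we adjoin a generic extra row if $t=T$. It suffices to prove that $\cK_t$ is trivial for this $t$.

Fix generic $\bx_1,\ldots,\bx_t$ and a flex in $\cK_t$. For generic $\bx=\bx_{t+1}$, the flex extends by some $\dot\bx$. Let $\bu_i=\bA^m\bx_{t+1-d}$ be the generators of $W=W_{t+1}$, and let $\dot\bu_i=\bA^m\dot\bx_{t+1-d}$. Then
\[
\bu_i^{\Htran}\dot\bx+\dot\bu_i^{\Htran}\bx=0,\qquad\Real\big(\bx^{\Htran}p(\bA)\dot\bx\big)=0\quad\text{for real }p\text{ with }\deg p<m_0 .
\]
Since $\bx$ is generic, every linear relation among the $\bu_i$ also holds among the $\dot\bu_i$. Thus $\bOm\bu_i=\dot\bu_i$ defines a linear map on $W$.

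The map $(p,\bu)\mapsto p(\bA)^{-1}\bu$, with $\bu\in W$, has a surjective differential at some point. This is clear if $W=\mathbb C^k$. Otherwise $2c<m_0\le k$, so $e=c<b$ in the example, and \eqref{eq:example} equals $\bA\bu$ for some $\bu\in W$. The example then shows surjectivity at $(1,\bu)$, and this persists for generic rows. We may therefore take $\bx=p(\bA)^{-1}\bu$ and obtain the identity
\[
\Real\big((\bOm\bu)^{\Htran}p(\bA)^{-1}\bu\big)=0 ,
\]
first on an open set of $(p,\bu)$ and then wherever it is defined.

If $m_0=1$, then $W=\mathbb C^k$ and the identity says that $\bOm$ is skew-Hermitian. If $m_0\ge2$, we can use the matrices $(\bI+v\bA)^{-1}$, which span all real diagonal matrices. For each coordinate $i$, the holomorphic function $[\bOm\bu]_i/[\bu]_i$ on $W$ is then purely imaginary, hence constant. So $\bOm$ is the restriction of an imaginary diagonal matrix. In both cases, the flex agrees with a trivial one on the last $d_0$ rows, and thus everywhere.

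\emph{Case B: $w\le\epsilon^2$.} Now let $\bx_t\in\mathbb C^K$ include all UEs, and put $\bP_t=\bx_t\bx_t^{\Htran}$. Every flex preserves the inner products $\tr(\bP_s\bP_t)=|G_{st}(0)|^2$ to first order. Let $\cK_t$ be the space of all $(\dot\bP_1,\ldots,\dot\bP_t)$ that do so and are tangent to the cone of rank-one positive semidefinite matrices.

This cone has dimension $2K-1$ and spans the Hermitian matrices. Thus generic $\bP_1,\ldots,\bP_t$ impose $\min(t,2K-1)$ independent conditions on $\dot\bP_t$. It follows that $\dim\cK_t\le(K-1)(2K-1)$ and that $\cK_{t+1}\to\cK_t$ is injective for $t\ge K^2$.

For $t\ge K^2$, the $\bP_s$ span the Hermitian matrices. Each element of $\cK_t$ is then of the form $\dot\bP_s=\mathcal L(\bP_s)$, with $\mathcal L$ skew-symmetric for the trace inner product. If it extends to a generic further $\bP$, then $\dot\bP=\mathcal L(\bP)$, so $\mathcal L$ is tangent to the cone everywhere. Its flow permutes the rank-one projections and preserves their inner products. By Wigner's theorem \cite{Bargmann}, every such map is conjugation by a unitary or antiunitary operator. By continuity, $\mathcal L(\bP)=\bOm\bP-\bP\bOm$ with $\bOm$ skew-Hermitian. These commutators form a subspace of dimension $K^2-1$.

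Hence $\dim\cK_t$ drops at every step from $t=K^2$ until only commutators remain. This happens by $t=K^2+(K-1)(K-2)\le T$. Every flex is therefore of the form
\[
\dot\bx_t=\bOm\bx_t+\imath\theta_t\bx_t,\qquad\theta_t\in\mathbb R,
\]
and these vectors form a space of dimension $K^2+T-1$. Three further constraints may apply.
\begin{itemize}
\item If $w\le\epsilon\rho$, the features $G_{t,t+1}(0)$ force $\theta_t$ to be constant, and we absorb it in $\bOm$.
\item If some $u\notin\cS$ exists, then $\Real([\bx]_u^*[\bOm\bx]_u)=0$ at all $\bx=\bx_t$. As the $\bP_t$ span, this holds for all $\bx$. So $[\bOm\bx]_u/[\bx]_u$ is constant, and again $\theta_t$ is constant. After absorbing it, $\bOm$ is supported on $\cS\times\cS$.
\item If $w\le\epsilon\gamma$, the features $\bx_t^{\Htran}\bA\bx_t$ force $\bA\bOm=\bOm\bA$, so $\bOm$ is diagonal.
\end{itemize}
The remaining vectors are flexes. Indeed, diagonal $\bOm$ preserve all features, the features of weight above $\epsilon\gamma$ depend only on $\bG(0)$, and those of weight above $\epsilon\rho$ are invariant under row phases. Counting dimensions gives \eqref{eq:rigid}.
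\end{proof}

One would like to extend Theorem~\ref{th:main} to non-cooperating cells with arbitrary hardware. The next result shows that ranks cannot describe that case.

\begin{proposition}\label{prop:arith}
Let $L\ge3$, $K=T=1$, $\kappa=0$, and $\Gamma=\sqrt N\epsilon\to\infty$. Without BS cooperation, the sum capacity $R_{\rm sum}$ satisfies $\limsup R_{\rm sum}/\log\Gamma=L/2$ for almost all $\{a_{ju}\}$, and $\limsup R_{\rm sum}/\log\Gamma<L/2$ if all $a_{ju}$ are rational.
\end{proposition}
\begin{proof}
Consider the real Gaussian interference channel $Y_j=\Gamma\sum_ua_{ju}e_u+n_j$, with unit input powers and noise variances. Its sum capacity divided by $\log\Gamma$ tends to $L/2$ for almost all gains \cite{Motahari}, and has upper limit below $L/2$ for non-zero rational gains \cite[Thm.~2]{EO}. We show that the two sum capacities differ by at most $C$.

In our channel, put $e_u=|x_u|^2$, so that BS $j$ observes $Y_j\sim\mathcal{CN}(\vect0,(1+\epsilon\sum_ua_{ju}e_u)\bI_N)$. In either channel, let $Z$ list the integer parts of the $e_u$, let $\tilde e_u$ be the fractional parts, and put $Q_j=\lfloor\Gamma\sum_ua_{ju}\tilde e_u\rfloor$. The power constraint gives
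\[
H(Z)\le C,\qquad H(Q_j\mid Y_j,Z)\le C,\qquad I(e_1,\ldots,e_L;Y_j\mid Q_j,Z)\le1 .
\]
The second bound holds because $Q_j$ can be estimated with bounded mean absolute error, in our channel from the received energy. The third holds because inputs with equal $(Q_j,Z)$ give output laws with divergence at most one.

Summing over $n$ uses gives $|I(e_j^n;Y_j^n)-I(\tilde e_j^n;Q_j^n)|\le Cn$ for independent UEs. Inputs in $[0,1)$ are admissible in both channels. Each sum capacity is the supremum of $\frac1n\sum_jI(e_j^n;Y_j^n)$ over $n$ and independent admissible inputs \cite[Lemma~2]{EO}, so the claim follows.
\end{proof}

For generic gains, the ranks of all subsets of features take fixed values, and some rational gains are generic. No formula in terms of these ranks can therefore give both pre-logs in Proposition~\ref{prop:arith}.

\section{Numerical Results}

We evaluate the formulas for $K=B=8$ and $T=500$, the dimensions used in \cite{BMD}, with distinct gains and $\kappa_0>0$. Let $\tau=\max(\tau_1,\tau_2)$. Under \eqref{eq:scaling}, a feature of type $(n,m,q)$ has weight of order $N^{-n\tau-m(\tau-\tau_1)-q\zeta}$. Table~\ref{tab} lists the coefficient of $\log N$ in the single-cell sum capacity, computed from Theorem~\ref{th:single}.

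\begin{table}[ht]
\centering
\begin{tabular}{ccc|c|c}
$\tau_1$&$\tau_2$&$\zeta$&Data symbols satisfying \eqref{eq:old}&Sum pre-log\\\hline
0&0&0&all&7.992\\
0.2&0.2&0&all&4.7952\\
0.2&0.2&0.4&none&3.0986\\
0.1&0.2&0.4&none&1.7986\\
0.4&0.4&0.4&none&0.8
\end{tabular}
\caption{Exact pre-log of the single-cell sum capacity.}\label{tab}
\end{table}

In the fourth row, for example, the rank at $w=N^{-x}$ is $500$, $1000$, and $7493$ for $x$ in $(0.2,0.3)$, $(0.3,0.4)$, and $(0.4,0.5)$, respectively. In the last three rows, the capacity grows without bound although \eqref{eq:old} fails at every data symbol. With $16$ non-cooperating cells and the hardware of the third row, Corollary~\ref{cor:law} gives each of the $128$ UEs the pre-log $\chi\approx0.399$.

These numbers are asymptotic slopes. We have not estimated the constant $C$, which may be large when there are many UEs or when two gains are close.

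\section{Conclusion}

We determined the uplink capacity region of one BS, or of cooperating BSs, to within a constant that is uniform in the array size and in all three hardware imperfections. The region is governed by a finite list of weighted polynomial features, and Gaussian codebooks without pilots attain it up to this constant. This gives the exact rate cost of each hardware scaling. For distinct received powers, the result extends to non-cooperating cells whenever distortion is at least comparable to noise. The pre-log of non-cooperating cells in which noise dominates remains open in general. Without distortion, that problem contains the real Gaussian interference channel with constant coefficients.

\end{document}
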